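\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Part}[1]{\section*{Part #1}\setcounter{section}{0}}
\newenvironment{stmt}[1]
  {\par\medskip\noindent\textbf{#1.}\enspace\itshape}{\par\medskip}

\title{On cyclic Guichard nets and their space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Summary.}
We give a short proof of the theorem of Hertrich-Jeromin, Tjaden and
Z\"urcher that cyclic Guichard nets are the families of parallel linear
Weingarten surfaces in space forms. The first part shows that the
coordinate directions of a cyclic system, suitably lifted to the light
cone, provide a frame that is constant along each circle. In the second
part we use this frame to write down the space form and the Weingarten
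relation, both in terms of the derivative of the net's angle function.
The converse follows from a first integral of the Codazzi equations.

\section*{Introduction}

A Guichard net \cite{G} is a triply orthogonal system in which the square
of one Lam\'e function is the sum of the squares of the other two. Such
nets arise as curvature line coordinates on conformally flat hypersurfaces
in 4-space \cite{H94}. Hertrich-Jeromin, Tjaden and Z\"urcher \cite{HTZ}
classified those in which one family of coordinate curves consists of
circles: the surfaces orthogonal to the circles are parallel linear
Weingarten surfaces in some space form. See also \cite[Sect.~2.6]{H03} and
the discussion in \cite{FHP}.

The proof in \cite{HTZ} first develops the theory of cyclic systems, in
order to obtain a Ribaucour sphere congruence with a parallel frame and a
simultaneous projective parametrization of the circles. The Guichard
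condition then becomes the differential equation of an elliptic function,
and the space form is found from the constancy of its branch points. After
a change of both frame and parameter, the principal curvatures are computed
in two cases. The related classification of conformally flat hypersurfaces
with cyclic Guichard net is due to Hertrich-Jeromin and Suyama \cite{HS}.
Dos Santos and Tojeiro \cite{ST} gave a more elementary treatment of these
hypersurfaces, based on the third order equations of conformal flatness.

None of these tools is needed for the theorem of \cite{HTZ}. We work in the
coordinates in which the net is given, and only differentiate its lift $f$
to the light cone. If the circles are the $z$-curves, $|f_z|=1$, and $w$ is
the $z$-derivative of the angle function of the net, then the space form is
given by the constant vector
\[
  n=w_zf_z-wf_{zz}-\eps w^3f ,
\]
where $\eps=\pm1$ is the type of the net. The Weingarten relation is
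$(\kappa_1-w_z)(\kappa_2-w_z)=-\eps w^4$. The first part contains the one
lemma on cyclic systems that we need. The second part contains the proof,
for both types at once, and a discussion of the exceptional cases.

Several ingredients are borrowed. From \cite{HTZ} we take the light cone
setting, the normalization $|f_z|=1$, the aim of finding a constant vector
and, for the converse, the plan of fixing the coordinates by the Codazzi
equations and then reparametrizing the distance. That $w$ depends on $z$
alone is obtained in \cite{HTZ} as a consequence of the analysis described
above, and it has since become the usual description of these nets
\cite{HS,BHS}. We claim no novelty for this fact or for the role of $w$ as
a conformal factor. The argument for Dupin's theorem is classical. So is
the constancy of the rotation coefficients along the circles, which is also
used in \cite{ST}. Our contribution is the direct passage from these facts
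to the vector $n$ and to the Weingarten relation.

\Part{I: Circles in the light cone}

We fix the model and then show that a cyclic system carries a frame which
does not move along its circles. The Guichard condition plays no role yet.

\section{Space forms and circles}

We use the standard model of M\"obius geometry \cite[Ch.~1]{H03}. Let $L$
be the set of nonzero null vectors in Minkowski space $\R^5_1$. Points of
the conformal 3-sphere are null lines. A map into it is given by a lift $f$
to $L$, and rescaling $f$ by a function $\lambda$ multiplies $\ip{df}{df}$
by $\lambda^2$. A sphere is the set of null lines orthogonal to a spacelike
vector. A circle is the set of null lines in a subspace of signature
$(+,+,-)$.

For a vector $n\neq0$, each component of
\[
  Q_n=\{p\in L:\ip pn=1\}
\]
is a space form\footnote{For $k\ne0$, translation by $n/k$ maps $Q_n$ onto
the sphere or hyperboloid $\ip qq=1/k$ in $n^\perp$. For $k=0$ and
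$o\in Q_n$, the map $\xi\mapsto o+\xi-\frac12|\xi|^2n$ is an isometry from
the Euclidean space $\{o,n\}^\perp$ onto $Q_n$.} of curvature
$k=-\ip nn$, whose geodesics are arcs of circles. The null lines in
$n^\perp$ form its infinity boundary.

\section{A frame for cyclic systems}

Let $M\subset\R^2$ be open and connected, and let $J$ be an open interval.
A triply orthogonal system is given by a smooth map $f:M\times J\to L$ with
\[
  \ip{df}{df}=l_1^2dx^2+l_2^2dy^2+l_3^2dz^2,\qquad l_i>0 .
\]

\begin{stmt}{Definition (cyclic Guichard net)}
The system is cyclic if its $z$-curves are arcs of circles. Its orthogonal
surfaces $z=\mathrm{const}$ are then called leaves. The system is a
Guichard net if $\pm l_1^2\pm l_2^2\pm l_3^2=0$ for some choice of signs.
\end{stmt}

Neither property depends on the lift, so we may assume $l_3=1$. A prime
will denote $\partial/\partial z$. Suppose that the system is cyclic, and
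let $V=V(x,y)$ be the subspace of the circle belonging to $(x,y)$. From
$\ip ff=0$ and $\ip{f'}{f'}=1$ we get
\begin{equation}\label{gram}
  \ip f{f'}=\ip{f'}{f''}=0,\qquad \ip f{f''}=-1 .
\end{equation}
Hence $f,f',f''$ are independent and span $V$. The vector $f_x$ is
orthogonal to $f$ and $f'$. It is also orthogonal to $f''$, because
\[
  \ip{f_x}{f''}=-\ip{f'_x}{f'}=-\tfrac12\ip{f'}{f'}_x=0 .
\]
The same holds for $f_y$. So $e_1=f_x/l_1$ and $e_2=f_y/l_2$ form an
orthonormal basis of the plane $V^\perp$, which does not depend on $z$.

This basis does not turn as $z$ varies. Indeed, differentiating the three
orthogonality relations shows that any two of
\[
  \ip{f_{xz}}{f_y},\qquad\ip{f_{yz}}{f_x},\qquad\ip{f_{xy}}{f_z}
\]
have sum zero, so all three vanish (this is Dupin's theorem). Thus
$\ip{e_1'}{e_2}=0$, and therefore $e_1'=e_2'=0$. We have proved:

\begin{stmt}{Lemma (fixed frame)}
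If a cyclic system is lifted so that $l_3=1$, then
\begin{equation}\label{frame}
  f_x=l_1e_1,\qquad f_y=l_2e_2 ,
\end{equation}
where the orthonormal vectors $e_1,e_2$ and their orthogonal complement
$V=\operatorname{span}\{f,f',f''\}$ are independent of $z$.
\end{stmt}

\Part{II: Cyclic Guichard nets}

By \eqref{frame}, a linear differential operator in $z$ that annihilates
$l_1$ and $l_2$ also annihilates $f_x$ and $f_y$. The Guichard condition
supplies such an operator with coefficients that depend on $z$ alone.
Applying it to $f$ will give the space form.

\section{The constant vector}

Let $f$ be a cyclic Guichard net with $l_3=1$. After interchanging $x$ and
$y$ if necessary, we have $l_1^2+\eps l_2^2=1$ with $\eps=\pm1$. So
$(l_1,l_2)$ is $(\cos\varphi,\sin\varphi)$ or $(\cosh\varphi,\sinh\varphi)$
for an angle function $\varphi$, and in both cases
\[
  dl_1=-\eps l_2\,d\varphi,\qquad dl_2=l_1\,d\varphi .
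\]
Taking the $e_1$- and $e_2$-components of $(l_1e_1)_y=(l_2e_2)_x$ gives
\[
  -\eps\varphi_y=\ip{(e_2)_x}{e_1},\qquad \varphi_x=\ip{(e_1)_y}{e_2}.
\]
The right hand sides are independent of $z$. Hence $w:=\varphi'$ is a
function of $z$ alone. Differentiating $l_1'=-\eps wl_2$ and $l_2'=wl_1$
once more, we find
\begin{equation}\label{ode}
  w'l_i'-wl_i''-\eps w^3l_i=0\quad(i=1,2),\qquad l_1l_2'-l_2l_1'=w .
\end{equation}
Now put
\begin{equation}\label{n}
  n:=w'f'-wf''-\eps w^3f .
\end{equation}
Then $n_x=n_y=0$ by \eqref{frame} and \eqref{ode}. By \eqref{gram} we have
$\ip fn=w$ and $\ip{f'}n=w'$, so $\ip f{n'}=0$.

Since $n$ stays in $V$ as $z$ varies, $n'$ lies in $V\cap f^\perp$, that
is, $n'=\alpha f+\beta f'$. The equations $n'_x=n'_y=0$ have the components
\[
  \alpha l_1+\beta l_1'=0,\qquad \alpha l_2+\beta l_2'=0
\]
along $e_1$ and $e_2$. This system has determinant $w$, so $n'=0$ wherever
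$w\neq0$. On an interval where $w=0$, the vector $n$ itself vanishes. By
continuity, $n'=0$ everywhere.

\begin{stmt}{Proposition}
For a cyclic Guichard net, $w=\varphi'$ depends on $z$ only, the vector
\eqref{n} is constant, and $\ip fn=w$.
\end{stmt}

\section{The Weingarten relation}

Suppose that $w$ does not vanish identically, so that $n\ne0$. Where
$w\neq0$, the lift $p=f/w$ takes values in $Q_n$ and induces the metric
\begin{equation}\label{metric}
  w^{-2}(l_1^2dx^2+l_2^2dy^2)+dr^2,\qquad dr=dz/w(z) .
\end{equation}
The function $r$ has a unit gradient. Hence the circles are geodesics of
$Q_n$ and the leaves are parallel surfaces.

The unit normal of the leaves is $N=wp'=f'-(w'/w)f$. By \eqref{frame},
$N_x=-\kappa_1p_x$ and $N_y=-\kappa_2p_y$ with $\kappa_i=w'-wl_i'/l_i$.
The principal curvatures are therefore
\begin{equation}\label{kappa}
  \kappa_1=w'+\eps w^2\,\frac{l_2}{l_1},\qquad
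  \kappa_2=w'-w^2\,\frac{l_1}{l_2}.
\end{equation}
They are distinct, since $\kappa_1-\kappa_2=w^2/(l_1l_2)$, and they satisfy
$(\kappa_1-w')(\kappa_2-w')=-\eps w^4$. With $K=\kappa_1\kappa_2$ and
$2H=\kappa_1+\kappa_2$, this reads:

\begin{stmt}{Proposition}
Where $w\neq0$, the leaves are parallel surfaces in $Q_n$ without umbilics,
and they satisfy
\begin{equation}\label{lw}
  K-2w'H+(w'^2+\eps w^4)=0 .
\end{equation}
\end{stmt}

The zeros of $w$ account for the sphere pieces. If $w(z_0)=0$ but
$w\not\equiv0$, then $0\ne n=w'f'$ at $z_0$. So the zero is simple,
$k=-w'(z_0)^2$ is negative, and the leaf lies on the infinity boundary
$n^\perp$ of $Q_n$.

If $w\equiv0$, then $l_1'=l_2'=0$, so $f'$ depends on $z$ only, by
\eqref{frame}. Each leaf then lies on the sphere $f'(z)^\perp$. These sphere
pieces are also parallel near any given $z_0$. The constant vector
$m=-f''(z_0)$ lies in every $V(x,y)$, so $\lambda=\ip fm$ depends on $z$
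only, and $\lambda(z_0)=1$. Thus $f/\lambda$ maps into $Q_m$ and induces
the metric \eqref{metric} with $\lambda$ in place of $w$.

\section{From Weingarten surfaces to nets}

For the converse, take a surface $p$ with unit normal $N$ in a space form
of curvature $k$, and suppose that
\begin{equation}\label{rel}
  c_KK+2c_HH+c=0,\qquad c_K\neq0,\quad c_Kc-c_H^2\neq0 ,
\end{equation}
with constant coefficients. Put $a=-c_H/c_K$, $\mu_i=\kappa_i-a$ and
$\delta=(c_Kc-c_H^2)/c_K^2$. Then \eqref{rel} says that
$\mu_1\mu_2=-\delta\ne0$.

Near a non-umbilic point choose curvature line coordinates, with metric
$h_1^2dx^2+h_2^2dy^2$. The Codazzi equation
$(\kappa_1h_1)_y=\kappa_2(h_1)_y$ is equivalent to
$(\mu_1h_1)_y=\mu_2(h_1)_y$, and it gives
\[
  \big((\mu_1h_1)^2+\delta h_1^2\big)_y
  =2h_1(h_1)_y\,(\mu_1\mu_2+\delta)=0 .
\]
So $h_1^2(\mu_1^2+\delta)=h_1^2\mu_1(\mu_1-\mu_2)$ is a nowhere vanishing
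function of $x$ alone. Likewise, $h_2^2\mu_2(\mu_2-\mu_1)$ is a nowhere
vanishing function of $y$ alone. Reparametrizing $x$ and $y$ separately, we
make these two functions equal to signs $\eps_1$ and $\eps_2$. Then
\[
  \eps_1h_1^2=\frac1{\mu_1(\mu_1-\mu_2)},\qquad
  \eps_2h_2^2=\frac{-1}{\mu_2(\mu_1-\mu_2)} .
\]

Realize the space form as $\R^3$, or as a sphere or hyperboloid centred at
the origin. The normal geodesics are $C(r)p+S(r)N$, where $S_{rr}=-kS$,
$S(0)=0$, $C=S_r$ and $C(0)=1$. They form a cyclic system with metric
\[
  L_1^2dx^2+L_2^2dy^2+dr^2,\qquad L_i=h_i(C-\kappa_iS)=h_i(P-\mu_iS),
\]
where $P=C-aS$. We compute
\[
  \eps_1L_1^2+\eps_2L_2^2
  =\frac1{\mu_1-\mu_2}
   \left(\frac{(P-\mu_1S)^2}{\mu_1}-\frac{(P-\mu_2S)^2}{\mu_2}\right)
  =\frac{P^2}{\delta}+S^2=:D(r).
\]
This depends on $r$ only, and $D(0)\ne0$. In the parameter $z$ given by
$dz=dr/\sqrt{|D|}$, the third Lam\'e function is $\sqrt{|D|}$. So the
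Guichard condition holds wherever $L_1L_2D\neq0$, in particular near $r=0$.

A sphere piece can be treated in the same way. It has constant Gau\ss{}
curvature, so its metric is locally $d\xi^2+G(\xi)^2dy^2$ with $G>0$.
Putting $dx=d\xi/\sqrt{1+G^2}$ gives $h_1^2-h_2^2=1$. Then
$D:=L_1^2-L_2^2=(C-\kappa_1S)^2$ again depends on $r$ only, since
$\kappa_1=\kappa_2$ is constant.

This completes the proof of the classification of \cite{HTZ}:

\begin{stmt}{Theorem (cyclic Guichard nets)}
Consider a cyclic Guichard net whose leaves are not all sphere pieces. Then
there is a quadric $Q_n$ of constant curvature in which the circles are
geodesics and the leaves are parallel surfaces, each satisfying a relation
\[
  c_KK+2c_HH+c=0\qquad\text{with}\qquad c_K\neq0,\quad c_Kc-c_H^2\neq0
\]
whose coefficients are constant on the leaf. The only possible exceptions
are isolated leaves on the infinity sphere of a hyperbolic $Q_n$. If all
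leaves are sphere pieces, they are locally parallel in a space form as well.

Conversely, the normal line congruence of any surface in a space form that
satisfies such a relation defines a cyclic Guichard net near each
non-umbilic point of the surface. The same is true near each point of a
sphere piece.
\end{stmt}

\noindent The statement makes explicit some points that are tacit in
\cite{HTZ}. To see that it loses nothing, we conclude with

\section{The exceptional cases}

Leaves at infinity do occur. In polar coordinates $(\rho,\theta,\phi)$ on
$\R^3$, put $x=\log\rho$, $y=\phi$ and $dz=d\theta/\sqrt{1+\sin^2\theta}$.
The Lam\'e functions are $\rho$, $\rho\sin\theta$ and
$\rho\sqrt{1+\sin^2\theta}$, and the $z$-curves are meridians. So this is a
cyclic Guichard net. Its leaves are circular cones, together with the plane
$\theta=\pi/2$. That plane is not parallel to the neighbouring cones in any
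space form, because surfaces parallel to a sphere piece are sphere pieces.
Every version of the theorem must therefore set such leaves aside. In
\cite{HTZ} the net is regarded as singular there.

The restriction to non-umbilic points in the converse is also necessary.
We have seen that each leaf of a cyclic Guichard net is either free of
umbilics or a sphere piece. In \cite{HTZ} this restriction enters through
the use of curvature line coordinates.

Finally, the two inequalities in the theorem are interpreted in \cite{HTZ}
as excluding constant mean curvature and constant principal curvatures.
Formula \eqref{kappa} gives the precise statement. On a leaf with $w\ne0$,
each of $\kappa_1$, $\kappa_2$ and $H$ is a strictly monotone function of
$\tau=l_2/l_1$. For $H$ this follows from
$2\,dH/d\tau=w^2(\eps+\tau^{-2})=w^2/l_2^2$. So none of them is constant
on the leaf unless $\varphi$ is. In that case $\varphi$ depends on $z$
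alone, and both principal curvatures are constant on every leaf. The cones
above, viewed as tubes around a hyperbolic geodesic, show that this case
occurs.

\begin{thebibliography}{9}
\bibitem{BHS} F.\,E.~Burstall, U.~Hertrich-Jeromin, Y.~Suyama:
  \emph{Curvilinear coordinates on generic conformally flat hypersurfaces
  and constant curvature 2-metrics}; arXiv:1602.08180 (2016)
\bibitem{FHP} A.~Fuchs, U.~Hertrich-Jeromin, M.~Pember:
  \emph{Symmetry breaking in geometry}; arXiv:2206.13401 (2022)
\bibitem{G} C.~Guichard: \emph{Sur les syst\`emes triplement
  ind\'etermin\'es et sur les syst\`emes triple orthogonaux};
  Scientia 25, Gauthier-Villars, Paris 1905
\bibitem{H94} U.~Hertrich-Jeromin: \emph{On conformally flat hypersurfaces
  and Guichard's nets}; Beitr.\ Alg.\ Geom.\ \textbf{35} (1994) 315--331
\bibitem{H03} U.~Hertrich-Jeromin: \emph{Introduction to M\"obius
  differential geometry}; London Math.\ Soc.\ Lecture Note Series 300,
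  Cambridge University Press, Cambridge 2003
\bibitem{HS} U.~Hertrich-Jeromin, Y.~Suyama: \emph{Conformally flat
  hypersurfaces with cyclic Guichard net}; Int.\ J.\ Math.\ \textbf{18}
  (2007) 301--329
\bibitem{HTZ} U.~Hertrich-Jeromin, E.-H.~Tjaden, M.\,T.~Z\"urcher:
  \emph{On Guichard's nets and Cyclic systems}; arXiv:dg-ga/9704003 (1997)
\bibitem{ST} J.\,P.~dos Santos, R.~Tojeiro: \emph{Cyclic conformally flat
  hypersurfaces revisited}; arXiv:2006.13928 (2020)
\end{thebibliography}

\end{document}
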